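\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\req}{\mathit{req}}
\newcommand{\ans}{\mathit{ans}}

\title{Time Separation of Events in Cyclic Min--Max Systems Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The basic question in the timing analysis of asynchronous systems is how far apart two events can occur when each delay is only known to lie in a bounded interval. For repetitive systems in which every event waits for all of its causes, an exact algorithm has been known since the 1990s. When events may also be triggered by the earliest of their causes, the known algorithms give conservative bounds for restricted classes, and the general problem has remained unsolved. We show that it is undecidable. There is a fixed strongly connected system with a single uncertain delay such that, for every Turing machine, one can compute delays for which the maximal separation equals the number of inputs that the machine accepts. Hence the threshold problem is $\Pi^0_1$-complete, finiteness of the separation is $\Sigma^0_2$-complete, and no upper bound can be computed even when the separation is promised to be finite. Without an uncertain delay the separation is computable.
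\end{abstract}

\section{Introduction}

The correctness of an asynchronous circuit or a communication interface often depends on the time between two events. Since delays are known only up to intervals, this time has to be bounded over all choices of delays. Finding the best bound is the \emph{time separation of events} problem~\cite{MD92,HBAB95}. Two kinds of causality arise. A \emph{max} event waits for all of its causes (AND-causality), and a \emph{min} event occurs with the earliest one (OR-causality). A system is \emph{cyclic} if its events repeat forever.

\begin{example}\label{ex:replicas}
A client sends each request to two replicas, and issues the next request as soon as one of them answers. Each replica serves all requests in order. Starting from time $0$, the $k$-th occurrences of the events satisfy
\begin{align*}
\req(k)&=\ans(k-1), & a(k)&=\max(\req(k),a(k-1))+\delta_a(k),\\
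\ans(k)&=\min(a(k),b(k)), & b(k)&=\max(\req(k),b(k-1))+\delta_b(k),
\end{align*}
where $\delta_a(k)\in[1,4]$ and $\delta_b(k)\in[2,3]$. The first request is answered within $3$ time units. The worst-case response time is $4$, and it is attained only after replica $b$ has fallen behind. The lag $b(k)-\req(k)$ is unbounded. Thus a finite separation can depend on other separations that are infinite.
\end{example}

For acyclic systems the problem is solvable in polynomial time with max events only, and is NP-complete with both kinds~\cite{MD92}. For cyclic systems with max events only, Hulgaard, Burns, Amon and Borriello gave an exact algorithm~\cite{HBAB95}. For cyclic systems with both kinds, Chakraborty, Yun and Dill compute conservative bounds under a condition called tight coupling~\cite{CYD99}. Zhao, Mao and Ye extended this to systems whose structure forces all separations to be bounded~\cite{ZMY08}. To our knowledge, neither an exact algorithm nor an impossibility result was known for the general case.

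Related questions are undecidable for min-plus automata~\cite{Krob94,ABK22}, but those results do not carry over directly. In an automaton, an input letter selects one operation, which is applied to all registers at once. A timing system applies the same operation at every step, up to bounded perturbations. Two events that have drifted far apart cannot observe a common choice, and no choice of delays can be rejected as invalid.

We settle the problem by showing that bounded uncertainty can nevertheless simulate arbitrary switching. Our results are as follows.
\begin{itemize}
\item We translate every automaton whose registers are updated by min, max and addition of constants into a timing system with \emph{one} uncertain delay. The maximal separation in the system equals the value of the automaton (Theorem~\ref{thm:sim}).
\item We deduce that, on a fixed graph, the maximal separation can be made equal to the cardinality of any given recursively enumerable set (Theorem~\ref{thm:main}). This determines the degrees of the threshold and finiteness problems. It also shows that every sound algorithm for conservative bounds must fail on some system whose separation is finite (Corollary~\ref{cor:main}).
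\end{itemize}
The number of uncertain delays is optimal (Proposition~\ref{prop:dec}). Table~\ref{tab} summarizes the resulting picture.

\section{Preliminaries}

\noindent\emph{Notation.}
We write $\vee$ for max and $\wedge$ for min. Operations and inequalities on vectors are coordinatewise. A scalar in place of a vector denotes the constant vector.

\smallskip\noindent\emph{Min--max functions.}
A \emph{min--max term} is built with $\vee$ and $\wedge$ from atoms $x_i+a$, where $x_i$ is a variable and $a\in\Z$ is a \emph{constant}. A \emph{min--max function} $f:\R^d\to\R^d$ has such a term in each coordinate~\cite{Gun94}. It is monotone and commutes with the addition of a scalar, so it is nonexpansive in the supremum norm. We write $\bot$ for the vector with all entries $-\infty$, and put $f(\bot)=\bot$.

If all constants of $f$ are at most $\sigma$, then for every scalar $c$ and every $x\in\R^d\cup\{\bot\}$,
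\begin{equation}\label{eq:floor}
f(c\vee x)\le(c+\sigma)\vee f(x).
\end{equation}
Indeed, this holds for atoms, and the map $t\mapsto(c+\sigma)\vee t$ distributes over $\vee$ and $\wedge$.

\smallskip\noindent\emph{Min--max automata.}
A \emph{min--max automaton} $\A$ is a finite directed graph on a set $Q$ of states, with an initial state $\iota$, a final state $\varphi$, and a min--max function $f_e:\R^d\to\R^d$ on every edge $e$. The $d$ coordinates are called \emph{registers}. A path $e_1\cdots e_\ell$ from $\iota$ computes the vector $f_{e_\ell}(\cdots f_{e_1}(0)\cdots)$. Let $\Reach(q)$ be the set of vectors computed by paths from $\iota$ to $q$. The \emph{value} of $\A$ is
\[
\val(\A)=\sup\bigl(\{0\}\cup\{\xi[1]:\xi\in\Reach(\varphi)\}\bigr)\in\N\cup\{\infty\},
\]
where $\xi[1]$ is the first coordinate of $\xi$. The \emph{shape} of $\A$ is $\A$ with the values of its constants erased.

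\smallskip\noindent\emph{Counter machines.}
A \emph{counter machine} is a finite directed graph with an initial and a halting state, which acts on counters $c_i\in\N$. Its edges carry instructions $\inc_i$, $\dec_i$ or $\zero_i$. The instruction $\inc_i$ increments $c_i$, the instruction $\dec_i$ requires $c_i>0$ and decrements it, and $\zero_i$ requires $c_i=0$.

Let $W_e$ be the set of inputs accepted by the $e$-th Turing machine. We use the following classical results.

\begin{theorem}\label{thm:known}
(1)~For every recursively enumerable $P\subseteq\N^2$ there is a counter machine which, started with $n$ and $e$ in two designated counters and $0$ in the others, reaches its halting state iff $(n,e)\in P$~\cite{Minsky67}.
(2)~For each $c\in\N$ the set $\{e:|W_e|\le c\}$ is $\Pi^0_1$-complete, and $\{e:|W_e|<\infty\}$ is $\Sigma^0_2$-complete~\cite{Soare87}.
(3)~If $f:\R^d\to\R^d$ is piecewise affine with finitely many pieces and nonexpansive in some norm, then there are $\eta,\chi\in\R^d$ with $f(\eta+t\chi)=\eta+(t+1)\chi$ for all $t\ge0$~\cite{Koh80}.
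\end{theorem}

\section{Cyclic Min--Max Timing Systems}

\noindent\emph{Timing systems.}
A \emph{timing system} consists of a finite set of \emph{events}, each of type min or max, and a finite set of \emph{rules}. A rule $e$ leads from an event $\mathrm{src}(e)$ to an event. It has an \emph{offset} $\varepsilon_e\in\{0,1\}$ and a delay interval $[l_e,h_e]$ with integer endpoints $0\le l_e\le h_e$. Every event has an incoming rule, and the rules of offset $0$ form no cycle. A rule is \emph{uncertain} if $l_e<h_e$. The \emph{graph} of a system consists of its events, types, rules and offsets, without the delays.

\smallskip\noindent\emph{Semantics.}
An \emph{execution} chooses a real delay $\delta_e(k)\in[l_e,h_e]$, independently for every rule $e$ and every step $k\ge1$. The time of the $k$-th occurrence of an event $v$ is given by $x_v(0)=0$ and
\[
x_v(k)=\max_{e\text{ enters }v}\bigl(x_{\mathrm{src}(e)}(k-\varepsilon_e)+\delta_e(k)\bigr)
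\]
if $v$ is a max event. For a min event, max is replaced by min.

\smallskip\noindent\emph{Decision questions.}
For events $u,v$, let $\Delta_k(u,v)$ be the supremum of $x_u(k)-x_v(k)$ over all executions. The \emph{maximal separation} is $\Delta(u,v)=\sup_{k\ge0}\Delta_k(u,v)$. The \emph{threshold problem} asks whether $\Delta(u,v)\le c$ for a given $c\in\N$. The \emph{finiteness problem} asks whether $\Delta(u,v)<\infty$.

\smallskip\noindent\emph{Programs.}
We describe systems in the following more convenient form. A \emph{program} is a finite list of real sequences, called \emph{signals}, all equal to $0$ at step $0$. The first signal is the \emph{input} $z$. It is arbitrary subject to $|z(k)-z(k-1)|\le V$, for a given integer $V\ge1$. Every other signal is defined at step $k\ge1$ by a min--max term with two kinds of atoms:
\begin{itemize}
\item $w(k-1)+a$, where $w$ is any signal and $a\in\Z$;
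\item $w(k)$, where $w$ is earlier in the list.
\end{itemize}

\begin{lemma}\label{lem:compile}
From a program one can compute an integer $M$ and a strongly connected timing system with exactly one uncertain rule, such that every signal $w$ is an event, executions correspond to inputs, and $x_w(k)=w(k)+Mk$. The graph of the system does not depend on $V$ or on the values of the constants.
\end{lemma}
\begin{proof}
Allow negative delays for the moment. Create an event for every signal and for every non-atomic proper subterm, and a rule for each of its arguments. An atom $w(k-1)+a$ gives a rule of offset $1$ and fixed delay $a$. Every other argument gives a rule of offset $0$ and delay $0$. The input is a max event with a loop of offset $1$ and delay interval $[-V,V]$.

Let $C\ge V$ bound the absolute values of all constants. Add a max event $\mathit{late}$ and a min event $\mathit{early}$ with
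\[
x_{\mathit{late}}(k)=\max_w x_w(k-1)+C,\qquad x_{\mathit{early}}(k)=\min_w x_w(k-1)-C,
\]
where $w$ ranges over all events, including the two new ones. Induction along the rules of offset $0$ gives $x_{\mathit{early}}(k)\le x_w(k)\le x_{\mathit{late}}(k)$. We may therefore add rules of offset $0$ and delay $0$ from $\mathit{late}$ to every old min event, and from $\mathit{early}$ to every old max event, without changing any time. The graph is now strongly connected.

Finally, choose $M>C$ and add $M$ to the delays of all rules of offset $1$. This makes all delays non-negative and adds $Mk$ to all times at step $k$.
\end{proof}

\begin{remark}
Before the last shift, every event satisfies $|x_w(k)-x_w(k-1)|\le C$. This follows by induction, since min and max are nonexpansive. So in the final system the occurrence times of every event are strictly increasing. The uncertain interval is $[M-V,M+V]$, and its relative width can be made arbitrarily small by increasing $M$.
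\end{remark}

\section{Decision Problems}

We begin with a standard observation about a finite number of steps.

\begin{lemma}\label{lem:finite}
The number $\Delta_k(u,v)$ is computable, and it is attained by an execution with integer times.
\end{lemma}
\begin{proof}
Given the times of its causes, a time $x_w(k)$ is possible for a max event $w$ iff $x_w(k)-x_{\mathrm{src}(e)}(k-\varepsilon_e)$ is at least $l_e$ for every incoming rule $e$, and at most $h_e$ for some incoming rule $e$. The condition for a min event is dual. So the possible times up to step $k$ form a computable finite union of polytopes, each defined by difference constraints with integer bounds. Such polytopes have integer vertices.
\end{proof}

\subsection{Decidable Cases}

The next proposition uses standard arguments. We include it to show which features an undecidability proof must use.

\begin{proposition}\label{prop:dec}
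The maximal separation is computable (1)~for systems with no uncertain rule, and (2)~for systems in which $\Delta(w,w')$ is finite for all pairs of events $w,w'$.
\end{proposition}
\begin{proof}
(1) The unique execution satisfies $x(k+1)=f(x(k))$ for a min--max function $f$. By Theorem~\ref{thm:known}(3) and nonexpansiveness, $x(k)-k\chi$ is bounded for some vector $\chi$. Group the events into classes by their entry in $\chi$. Differences of times within a class are bounded integers, and differences between classes diverge.

For large $k$, the outcome of every comparison in the evaluation of $f(x(k))$ is therefore determined by the differences within classes. Moreover, each coordinate evaluates to an atom from its own class. So the differences within classes at step $k$ determine $x(k+1)-x(k)$, and hence their own values at step $k+1$. It follows that $x(k+1)-x(k)$ is ultimately periodic. Thus there are $k_0$ and $p\ge1$ such that, with $\theta=x(k_0+p)-x(k_0)$,
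\[
f(x(k)+t\theta)=x(k+1)+t\theta\qquad\text{for all }t\in\N\text{ and }k_0\le k<k_0+p.
\]
For given $k_0$ and $p$ this is a sentence of Presburger arithmetic, so such a pair can be found by search. Then $\Delta(u,v)=\infty$ if $\theta_u>\theta_v$. Otherwise the supremum is attained at some $k<k_0+p$.

(2) By Lemma~\ref{lem:finite} it suffices to consider executions with integer times. Modulo the addition of a scalar, they produce only finitely many vectors $x(k)$. The successors of a vector are computable, so a forward search finds all of them and terminates.
\end{proof}

\subsection{Undecidability Results}

The main technical result is the following simulation, which we prove in Section~\ref{sec:sim}.

\begin{theorem}[Simulation]\label{thm:sim}
From a min--max automaton $\A$ one can compute a strongly connected timing system with exactly one uncertain rule, and events $u,v$, such that
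\[
\Delta(u,v)=\lim_{k\to\infty}\Delta_k(u,v)=\val(\A).
\]
The graph and the events $u,v$ depend only on the shape of $\A$.
\end{theorem}

We apply it to the automata of the next lemma. The lemma refines a known way of checking counter machines with weighted automata, in which the balance of a counter and its negative are summed to detect a wrong zero test~\cite{ABK22,CHO15}. We need the value to be an exact count, so we also keep track of the total size of the errors.

\begin{lemma}\label{lem:count}
There is a computable sequence of min--max automata $\A_e$, all of the same shape, with $\val(\A_e)=|W_e|$.
\end{lemma}
\begin{proof}
The relation $n<|W_e|$ is recursively enumerable. By Theorem~\ref{thm:known}(1), fix a machine $U$ with counters $c_3,\dots,c_\kappa$ that halts from $c_3=n$, $c_4=e$ iff $n<|W_e|$. We use two more counters $c_1,c_2$ and three more instructions. The instruction $\mathsf{load}$ adds $e$ to $c_4$, while $\mathsf{tick}$ and $\mathsf{out}$ leave the counters unchanged.

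Let $L_U$ be the set of instruction sequences that label paths from the initial to the halting state of $U$, whether executable or not. A \emph{block} is a word in
\[
B=(\dec_1\inc_2\inc_3)^*\zero_1\,(\dec_2\inc_1)^*\zero_2\;\mathsf{load}\;L_U\;
\dec_3^*\zero_3\cdots\dec_\kappa^*\zero_\kappa\;\inc_1\,\mathsf{tick}.
\]
The underlying graph of $\A_e$ is a finite automaton, with one initial and one final state, for the regular language $B^*\dec_1^*\zero_1\mathsf{out}$. It does not depend on $e$.

\smallskip\noindent\emph{Errors.}
We make every word executable from zero counters by charging errors. If $\dec_i$ is applied when $c_i=0$, the counter stays $0$ and is charged error $1$. The instruction $\zero_i$ charges the current value of $c_i$ as error and sets $c_i$ to $0$. Let $E_i$ be the total error charged to counter $i$, let $E=\sum_iE_i$, and let $T$ be the number of ticks.

The form of a block gives three facts.
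\begin{enumerate}
\item[(a)] After every block, $c_2=\dots=c_\kappa=0$.
\item[(b)] From $c_1=n$ and all other counters zero, there is an error-free block iff $n<|W_e|$. It ends with $c_1=n+1$.
\item[(c)] On $c_1$ and $c_2$ together, every block has exactly one more increment than decrements. Hence $c_1\ge j-E'$ after $j$ blocks with total error $E'$.
\end{enumerate}
We claim that $T-E\le|W_e|$ for every accepted word. If every block has an error, then $T\le E$. Otherwise, let block $j$ be the last error-free block, and let $E'$ be the error before it. By (a)--(c) we have $j-1-E'<|W_e|$. Each later block has an error, so $T-j\le E-E'$. Together these give $T-E\le j-E'\le|W_e|$. Conversely, by (b), for every integer $0\le T\le|W_e|$ some accepted word has $T$ ticks and no error.

\smallskip\noindent\emph{Registers.}
For each counter, the automaton maintains two registers
\[
\alpha_i=T-\kappa(E_i+c_i),\qquad \gamma_i=T-\kappa(E_i-c_i),
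\]
which are initially $0$. The instruction $\mathsf{tick}$ adds $1$ to all registers. The counter instructions act on $(\alpha_i,\gamma_i)$ as follows, and leave the other registers unchanged:
\[
\begin{array}{ll}
\text{adding $a$ to $c_i$:}&(\alpha_i-\kappa a,\ \gamma_i+\kappa a),\\[2pt]
\dec_i:&\bigl((\alpha_i+\kappa)\wedge(\gamma_i-\kappa),\ \gamma_i-\kappa\bigr),\\[2pt]
\zero_i:&(\alpha_i,\ \alpha_i).
\end{array}
\]
To check the update for $\dec_i$, note that $\gamma_i-\alpha_i=2\kappa c_i$. If $c_i\ge1$, the minimum is $\alpha_i+\kappa$, as required. If $c_i=0$, both registers decrease by $\kappa$, which records one error.

The instruction $\mathsf{out}$ writes $\bigwedge_i\alpha_i$ to the first register. At that point all counters are zero, so the output is $T-\kappa\max_iE_i\le T-E$, and it equals $T$ if there is no error. Hence $\val(\A_e)=|W_e|$.
\end{proof}

Theorem~\ref{thm:sim} and Lemma~\ref{lem:count} together give our main result.

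\begin{theorem}[Main result]\label{thm:main}
There are a fixed strongly connected graph, two events $u,v$, and an algorithm that, given $e$, assigns delay intervals to the rules such that exactly one rule is uncertain and
\[
\Delta(u,v)=\lim_{k\to\infty}\Delta_k(u,v)=|W_e|.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold for timing systems, and already for a fixed strongly connected graph with one uncertain rule.
(1)~The threshold problem is $\Pi^0_1$-complete for every fixed threshold $c\in\N$.
(2)~The finiteness problem is $\Sigma^0_2$-complete.
(3)~No algorithm returns a finite upper bound on $\Delta(u,v)$ whenever $\Delta(u,v)$ is finite, even if it may behave arbitrarily on the other instances.
\end{corollary}
\begin{proof}
Membership in (1) and (2) follows from Lemma~\ref{lem:finite}. Hardness follows from Theorems~\ref{thm:main} and~\ref{thm:known}(2).

For (3), given a Turing machine, compute $e$ such that $n\in W_e$ iff the machine halts on the empty input and takes more than $n$ steps to do so. Then $|W_e|$ is the running time if the machine halts, and $0$ otherwise. It is finite in both cases, and an upper bound on it decides halting.
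\end{proof}

As the supremum in Theorem~\ref{thm:main} is also a limit, the hardness statements apply equally to the long-term separation $\limsup_k\Delta_k(u,v)$.

\subsection{Summary and Open Problems}

Table~\ref{tab} collects the results. Two questions are not answered here. First, the systems of Theorem~\ref{thm:sim} always contain some pair of events with infinite separation. So our proof does not show whether the hypothesis of Proposition~\ref{prop:dec}(2) is decidable. Second, our fixed graph contains a universal machine, and we do not know the least number of min events for which the problem is undecidable.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Class of cyclic systems & Threshold & Finiteness & Reference\\
\hline
Max events only, strongly connected & decidable & decidable & \cite{HBAB95}\\
Min and max, all separations finite & decidable & trivial & Proposition~\ref{prop:dec}\\
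Min and max, no uncertain rule & decidable & decidable & Proposition~\ref{prop:dec}\\
Min and max, one uncertain rule & $\Pi^0_1$-complete & $\Sigma^0_2$-complete & Corollary~\ref{cor:main}\\
Min and max, unrestricted & $\Pi^0_1$-complete & $\Sigma^0_2$-complete & Corollary~\ref{cor:main}\\
\hline
\end{tabular}
\caption{The time separation problem with bounded delays.}
\label{tab}
\end{table}

\section{One Uncertain Delay Simulates Every Min--Max Automaton}\label{sec:sim}

In this section we prove Theorem~\ref{thm:sim}. By Lemma~\ref{lem:compile}, it suffices to construct a program.

\smallskip\noindent\emph{Overview of the proof.}
\begin{enumerate}
\item \emph{Step~1.} Every state of $\A$ gets its own copy of the registers, stored relative to a reference signal $R$. The copy is capped by a \emph{gate} signal, so it keeps its content only while the gate is high. Data moves along an edge when the gates at both ends are high, as in a shift register with a multi-phase clock. A \emph{floor} $F$ rises to every level that is reached by the gates of two non-adjacent states at once.
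\item \emph{Step~2.} However the gates behave, whatever is stored above the floor is bounded by the result of a true path of $\A$. Since we measure the output from $F\vee R$, the separation is at most $\val(\A)$.
\item \emph{Step~3.} The gates are driven by filters, each of which responds to one slope of the input. This lets the single input raise the gates along any chosen path. The gap between $R$ and the floor is allowed to halve at each transition, so a large enough initial gap suffices for the whole path.
\end{enumerate}

\smallskip\noindent\textbf{Step~1: the construction.}
Add a fresh initial state to $\A$, with an identity edge to the old one. Then subdivide every edge into four edges, three of which carry the identity. This preserves the value and ensures the following.
\begin{itemize}
\item[(N1)] The state $\iota$ has no incoming edge, and its successor has no other incoming edge.
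\item[(N2)] The underlying undirected graph has no loops, no multiple edges and no triangles. In particular, there is no pair of edges $i\to j$ and $j\to i$.
\end{itemize}
Let $Q=\{1,\dots,m\}$, and write $f_{ij}$ for the function on the edge $i\to j$. Two states are \emph{adjacent} if an edge joins them in either direction. Let $\sigma\ge1$ be an integer that bounds all constants of $\A$ from above, and set
\[
\rho=16\sigma,\qquad r=24\rho,\qquad N=48,\qquad V=rN^{2(m+1)}.
\]

\noindent\emph{The decoder.}
For every \emph{channel} $j\in\{1,\dots,m+1\}$ there are three signals:
\begin{align*}
p_j(k)&=z(k)\wedge\bigl(p_j(k-1)+rN^{2j}\bigr),\\
y_j(k)&=p_j(k)\vee\bigl(y_j(k-1)-rN^{j}\bigr),\\
s_j(k)&=y_j(k)\wedge\bigl(s_j(k-1)+r\bigr).
\end{align*}

\noindent\emph{Gates, reference and floor.}
Channel $j\in Q$ drives the gate $g_j$, and channel $m+1$ drives the reference:
\begin{align*}
g_j(k)&=s_j(k)\vee\bigl(g_j(k-1)-\rho\bigr),\\
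R(k)&=s_{m+1}(k)\vee R(k-1),\\
F(k)&=\bigl(F(k-1)+\sigma\bigr)\vee\bigvee_{i\ne j\text{ non-adjacent}}\bigl(g_i(k)\wedge g_j(k)\bigr).
\end{align*}

\noindent\emph{Registers and outputs.}
Each state $j$ has a vector $X_j$ of $d$ signals, and $u,v$ are the outputs:
\begin{align}
X_\iota(k)&=g_\iota(k)\wedge R(k),\notag\\
X_j(k)&=g_j(k)\wedge\Bigl(X_j(k-1)\vee\bigvee_{i\to j}\bigl(g_i(k)\wedge f_{ij}(X_i(k-1))\bigr)\Bigr)\qquad(j\ne\iota),\label{eq:bank}\\
v(k)&=F(k)\vee R(k),\qquad u(k)=v(k)\vee X_\varphi(k)[1].\notag
\end{align}
Constants are added only to values of step $k-1$, so this is a program. Apart from its constants and $V$, it depends only on the shape of $\A$.

\medskip\noindent\textbf{Step~2: the upper bound.}
This step uses no property of the decoder.

\begin{lemma}\label{lem:upper}
For every input and every step $k$ we have $0\le u(k)-v(k)\le\val(\A)$.
\end{lemma}
\begin{proof}
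We show by induction on $k$ that there are labels $\xi_j\in\Reach(j)\cup\{\bot\}$, for $j\in Q$, such that
\begin{itemize}
\item[(I1)] $X_j(k)\le F(k)\vee(R(k)+\xi_j)$ for every state $j$;
\item[(I2)] $\xi_j=f_{ij}(\xi_i)$ for every edge $i\to j$ with $\xi_i\ne\bot$ and $\xi_j\ne\bot$.
\end{itemize}
The lemma then follows from (I1) for $j=\varphi$. For $k=0$, take all labels to be $\bot$.

Let $\xi$ be the labels for step $k-1$. Call a state $j$ \emph{active} if $g_j(k)>F(k)$. By the definition of $F$, any two distinct active states are adjacent. By (N2), at most two states are active. Define the labels for step $k$ by
\[
\xi'_j=\begin{cases}
\bot&\text{if $j$ is not active},\\
0&\text{if $j=\iota$ is active},\\
f_{ij}(\xi_i)&\text{if $j$ is active and has an active predecessor $i$ with $\xi_i\ne\bot$},\\
\xi_j&\text{otherwise}.
\end{cases}
\]
The predecessor in the third case is unique, and $\xi'_j\in\Reach(j)\cup\{\bot\}$ in all cases.

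\smallskip\noindent\emph{Proof of (I1).}
If $j$ is not active, then $X_j(k)\le g_j(k)\le F(k)$. If $j=\iota$ is active, then $X_j(k)\le R(k)$. So let $j\ne\iota$ be active. By (I2) at step $k-1$, either $\xi_j=\bot$ or $\xi_j=\xi'_j$. As $F$ and $R$ are non-decreasing,
\[
X_j(k-1)\le F(k)\vee(R(k)+\xi'_j).
\]
An inactive predecessor $i$ contributes at most $g_i(k)\le F(k)$ to~\eqref{eq:bank}. For an active predecessor $i$ we have $f_{ij}(\xi_i)\in\{\bot,\xi'_j\}$. By (I1) at step $k-1$ and by~\eqref{eq:floor},
\[
f_{ij}(X_i(k-1))\le\bigl(F(k-1)+\sigma\bigr)\vee\bigl(R(k-1)+f_{ij}(\xi_i)\bigr)\le F(k)\vee(R(k)+\xi'_j).
\]
This bounds every term of the maximum in~\eqref{eq:bank}.

\smallskip\noindent\emph{Proof of (I2).}
Let $i\to j$ be an edge with $\xi'_i,\xi'_j\ne\bot$. Then the active states are exactly $i$ and $j$. If $i=\iota$, then $\xi'_i=0$, and (N1) gives $\Reach(j)=\{f_{ij}(0)\}$, so the claim holds. If $i\ne\iota$, then $i$ has no active predecessor, by (N2). Hence $\xi'_i=\xi_i$, this label is not $\bot$, and the third case gives $\xi'_j=f_{ij}(\xi'_i)$.
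\end{proof}

\medskip\noindent\textbf{Step~3: the lower bound.}
We say that the decoder is \emph{quiet at level $\beta$} if $z$ and all the signals $p_j,y_j,s_j$ equal $\beta$. If it is quiet at level $\beta$ and the input increases by some $a\in[0,r]$, then at the next step it is quiet at level $\beta+a$. We first show how to address one channel.

\begin{lemma}[Pulses]\label{lem:pulse}
Let the decoder be quiet at level $\beta$, let $i$ be a channel, and let $h$ be a positive multiple of $rN^{m+1}$. The input can be chosen for the next $2h/r$ steps so that
(1)~$s_i\le\beta+h$ throughout, with equality after $h/r$ steps;
(2)~$s_j\le\beta+h/12$ throughout, for all $j\ne i$; and
(3)~the decoder ends quiet at level $\beta$.
\end{lemma}
\begin{proof}
By translation, assume $\beta=0$, and count steps $t$ from $0$. Let $\tau=h/(rN^i)$, a positive integer. The input rises by $rN^{2i}\le V$ per step for $\tau$ steps, falls at the same rate for $\tau$ steps, and then stays at $0$. All decoder signals remain non-negative, and $s_j(t)\le rt\wedge y_j(t)$ for every $j$.

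For channel $i$ we have $p_i=z$. So $y_i(t)=z(t)$ for $t\le\tau$, and
\[
y_i(t)=0\vee\bigl(rN^{2i}\tau-rN^i(t-\tau)\bigr)\qquad\text{for }t\ge\tau.
\]
At $t=N^i\tau=h/r$ this equals $h$. Hence $y_i(t)\ge rt$ for $t\le h/r$, and $y_i(t)\le h$ afterwards. Thus $s_i(t)=rt$ for $t\le h/r$, and (1) follows. Moreover, $y_i$ and $s_i$ vanish from step $(N^i+1)\tau\le2h/r$ on.

Now let $j\ne i$. The signal $p_j$ is at most $z$, rises by at most $rN^{2j}$ per step, and vanishes from step $2\tau$ on. So $p_j$ and $y_j$ never exceed $2\tau rN^{2\min(i,j)}$. After step $2\tau$, the signal $y_j$ falls by $rN^j$ per step until it reaches $0$. Since $j\ne i$, we have $2\min(i,j)-j\le i-1$. Therefore $y_j$ and $s_j$ vanish from step $2\tau+2\tau N^{i-1}\le4\tau N^{i-1}$ on. This gives
\[
s_j\le4r\tau N^{i-1}=4h/N=h/12,
\]
which is (2). As $4\tau N^{i-1}\le2h/r$, we also obtain (3).
\end{proof}

We call this input a \emph{pulse of height $h$ on channel $i$}. Next we combine pulses to follow a path while keeping the floor below the reference.

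\begin{lemma}[Schedules]\label{lem:schedule}
Let $q_1\to\dots\to q_\ell$ be a path of $\A$, and let $H\in\N$. For every sufficiently large $K$ there are an input, a number $D$, and steps $0<t_1<\dots<t_\ell=K$ such that, with $t_{\ell+1}=K$:
\begin{enumerate}
\item[(1)] $R(k)=D$ for $t_1\le k\le K$;
\item[(2)] $g_{q_n}(k)\ge D+H$ for $1\le n\le\ell$ and $t_n\le k\le t_{n+1}$;
\item[(3)] $F(K)\le D$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to do this for one value of $K$. Indeed, suppose that the input first rises by $\sigma$ per step for $k'$ steps. Then the decoder signals, the gates, $R$ and $F$ all equal $\sigma k'$. Their equations do not involve the $X_j$ and commute with translation. So the same schedule can be run afterwards, with $K+k'$ and $D+\sigma k'$ in place of $K$ and $D$.

\smallskip\noindent\emph{The input.}
For $n\ge0$ put
\[
D_n=D/2^n,\qquad\beta_n=D-D_n,\qquad L_n=4D_n/\rho,\qquad k_n=L_0+\dots+L_{n-1},
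\]
where $D$ is chosen so that $D_{\ell+1}$ is a positive multiple of $rN^{m+1}$ and at least $H$. Note that $\beta_0=0$ and $\beta_{n+1}=\beta_n+D_n/2$.

\emph{Round} $n$, for $0\le n\le\ell$, consists of the steps $k_n<k\le k_{n+1}$. It starts with the decoder quiet at level $\beta_n$, and has three parts.
\begin{itemize}
\item First comes a pulse. In round $0$ it has height $D$ and is on channel $m+1$. In round $n\ge1$ it has height $6D_n$ and is on channel $q_n$.
\item Then the input rises by $r$ per step up to $\beta_{n+1}$.
\item Then the input stays constant until the round ends.
\end{itemize}
The first two parts take at most $12D_n/r+D_n/(2r)$ steps, which is less than $L_n=96D_n/r$. By Lemma~\ref{lem:pulse},
\begin{equation}\label{eq:crosstalk}
\text{in round $n$, every $s_j$ is at most $\beta_{n+1}$, except for the addressed channel during its pulse.}
\end{equation}
For $1\le n\le\ell$ let $t_n=k_n+6D_n/r$, and let $K=t_\ell$. The pulse of round $n\ge1$ has its peak at step $t_n$, where $s_{q_n}(t_n)=\beta_n+6D_n=D+5D_n$.

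\smallskip\noindent\emph{Proof of (1).}
The signal $s_{m+1}$ reaches $D$ in round $0$. By Lemma~\ref{lem:pulse}(1) and~\eqref{eq:crosstalk}, it never exceeds $D$. The signal $R$ is its running maximum.

\smallskip\noindent\emph{Proof of (2).}
Unfolding the definition of a gate gives
\begin{equation}\label{eq:gate}
g_j(k)=\max_{0\le t\le k}\bigl(s_j(t)-\rho(k-t)\bigr).
\end{equation}
We have $t_{n+1}-t_n\le L_n$. So for $t_n\le k\le t_{n+1}$,
\[
g_{q_n}(k)\ge D+5D_n-\rho L_n=D+D_n\ge D+H.
\]

\smallskip\noindent\emph{Proof of (3).}
The pulse of round $n\ge1$ is over by step $k_n+12D_n/r$. At any step $k\ge k_{n+2}$, its contribution to~\eqref{eq:gate} is therefore at most
\[
D+5D_n-\rho\Bigl(L_n+L_{n+1}-\frac{12D_n}{r}\Bigr)=D+5D_n-4D_n-2D_n+\frac{D_n}2=\beta_{n+1}.
\]
Together with~\eqref{eq:crosstalk}, this shows that in round $n$ all gates are at most $\beta_{n+1}$, except possibly those of $q_{n-1}$ and $q_n$ (omit indices below $1$). These two states are adjacent. Hence, in round $n$, every term $g_i\wedge g_j$ in the definition of $F$ is at most $\beta_{n+1}=D-D_n/2$.

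Such a term contributes to $F(K)$ its value plus $\sigma$ for each remaining step. The number of remaining steps is at most
\[
L_n+L_{n+1}+\dots\le2L_n=\frac{D_n}{2\sigma},
\]
so the contribution is at most $D$. The initial value $F(0)=0$ contributes $\sigma K\le D/2$. Thus $F(K)\le D$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $\xi\in\Reach(\varphi)$ and every sufficiently large $K$, some input gives $u(K)-v(K)\ge\xi[1]$.
\end{lemma}
\begin{proof}
Let $\iota=q_1\to\dots\to q_\ell=\varphi$ be a path that computes $\xi$, and let $0=\zeta_1,\dots,\zeta_\ell=\xi$ be the vectors along it. Let $H$ bound all their entries, and take the input from Lemma~\ref{lem:schedule}. We show by induction on $n$ that
\[
X_{q_n}(k)\ge D+\zeta_n\qquad\text{for }t_n\le k\le t_{n+1}.
\]
For $n=1$ we have $X_\iota(k)=g_\iota(k)\wedge R(k)=D$.

For $n>1$, the induction hypothesis gives $X_{q_{n-1}}(t_n-1)\ge D+\zeta_{n-1}$, so
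\[
f_{q_{n-1}q_n}\bigl(X_{q_{n-1}}(t_n-1)\bigr)\ge D+\zeta_n.
\]
At step $t_n$ the gates of $q_{n-1}$ and $q_n$ are both at least $D+H\ge D+\zeta_n$. Hence~\eqref{eq:bank} gives $X_{q_n}(t_n)\ge D+\zeta_n$. The bound persists until step $t_{n+1}$, because the gate of $q_n$ stays at least $D+H$.

Finally, $v(K)=F(K)\vee R(K)=D$ and $u(K)\ge X_\varphi(K)[1]\ge D+\xi[1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Apply Lemma~\ref{lem:compile} to the program of Step~1. The shift by $Mk$ cancels in $x_u(k)-x_v(k)$. Lemma~\ref{lem:upper} gives $0\le\Delta_k(u,v)\le\val(\A)$ for all $k$. With Lemma~\ref{lem:lower} we get $\liminf_k\Delta_k(u,v)\ge\val(\A)$. So both the supremum and the limit equal $\val(\A)$.
\end{proof}

\section{Related Work}

\noindent\emph{Exact timing analysis.}
The algorithm of~\cite{HBAB95} for cyclic max systems has been extended to linear constraints~\cite{JHC98}, and to a class of programs with choice that excludes OR-causality~\cite{HB97}. For max systems with fixed delays, Manohar describes the exact behavior under weaker connectivity assumptions, where different parts run with different periods~\cite{Man20}. Theorem~\ref{thm:main} shows that exact analysis with interval delays cannot be extended to unrestricted OR-causality.

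\smallskip\noindent\emph{Conservative bounds.}
The methods of~\cite{CYD99,ZMY08} handle both kinds of events, under structural conditions that keep all separations bounded. Our systems lie outside these classes. Corollary~\ref{cor:main}(3) shows that such a condition cannot be weakened to the assumption that the one separation of interest is finite.

\smallskip\noindent\emph{Weighted automata.}
For min-plus automata with integer weights, comparison is undecidable~\cite{Krob94}, even with a bounded number of states~\cite{DGM17}. Upper boundedness is undecidable as well~\cite{ABK22,ACMP18}. The counter checks in Lemma~\ref{lem:count} follow Almagor, Boker and Kupferman~\cite{ABK22}, and the use of two opposite balances between consecutive zero tests follows Chatterjee, Henzinger and Otop~\cite{CHO15}. In all of these models an input word selects the operation at each step. The new ingredient here is Theorem~\ref{thm:sim}, which replaces the input word by one bounded delay.

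\section{Conclusion and Future Work}

The time separation problem for cyclic systems with min and max events and bounded delays is undecidable. This holds on a fixed graph with one uncertain delay, and the separation cannot even be bounded from above when it is known to be finite. Besides the two questions in Section~4.3, it would be useful to find decidable classes that allow some separations to be infinite, such as a class containing Example~\ref{ex:replicas}. Another direction is the case of delays that are uncertain but constant over time. Our proof does not apply to it, since the decoder needs a delay that varies from step to step.

\end{document}
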